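\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}

\title[Surface density of triangulations]{The surface density of triangulations\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average directional density of a triangulation of $\R^d$ is the mean number of simplices met per unit length by a random line. It was introduced by Todd in 1976 to compare triangulations for simplicial fixed point algorithms, and it is proportional to the surface density. At mesh one, the best known triangulations have surface density of order $d^{5/2}$, the order attained by Freudenthal's triangulation. It is shown that this exponent is not optimal. For an absolute constant $\varepsilon>0$, triangulations with surface density $O(d^{5/2-\varepsilon})$ at mesh one are constructed. They come from triangulations of the unit cube without additional vertices. For unimodular lattice triangulations, on the other hand, the order $d^{5/2}$ is shown to be best possible. The proof rests on moment estimates for the volume-weighted simplex of a recursively defined random triangulation.
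\end{abstract}

\maketitle

\section{Introduction and main results}

Simplicial algorithms for fixed points and for systems of equations follow a curve through a triangulation of $\R^d$. Every simplex entered costs one pivot and one function evaluation, while the accuracy of the output is governed by the mesh, that is, by the largest diameter of a simplex. This led Todd \cite{Todd} to rate a triangulation by its \emph{average directional density}, the number of simplices met per unit length of a line, averaged over all directions. The problem is to make this quantity as small as possible for a given mesh.

Throughout, triangulations are face-to-face, and triangulations of $\R^d$ are locally finite and periodic. The \emph{surface density} $\sigma(\cT)$ of a triangulation $\cT$ of $\R^d$ is the $(d-1)$-volume of the union of its facets per unit volume. Eaves and Yorke \cite{EY} showed that the average directional density equals
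$$
\frac{\Gamma(\frac d2)}{\sqrt{\pi}\,\Gamma(\frac{d+1}2)}\,\sigma(\cT)=(1+o(1))\sqrt{\frac{2}{\pi d}}\;\sigma(\cT),
$$
so that the problem is one of minimizing the scale-invariant quantity
$$
\sigma^*(\cT):=\mesh(\cT)\,\sigma(\cT).
$$
Freudenthal's triangulation \cite{Freudenthal} divides each unit cube into $d!$ simplices according to the order of the coordinates. It has $\sigma=d+\binom d2\sqrt2$ and mesh $\sqrt d$, and hence $\sigma^*$ is of order $d^{5/2}$. Van der Laan and Talman \cite{LT} found a better linear image of it, and Eaves \cite{Eaves} determined the optimal images with permutation congruent simplices. Further triangulations were designed and rated by Dang \cite{Dang} and by Todd and Tun\c{c}el \cite{TT}. To the best of our knowledge, the literature contains no triangulations with $\sigma^*=o(d^{5/2})$. By contrast, a tiling by regular simplices, if it existed, would give the order $d^2$. The same factor $\sqrt d$ appears in the work of Choudhary, Kachanovich and Wintraecken \cite{CKW}. They showed that Coxeter triangulations lose this factor in quality against the regular simplex, and conjectured that no triangulation does better.

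Our main result says that for the surface density a power of $d$ can be saved (part (i)). It also shows that this cannot be achieved with unimodular simplices (part (ii)), and records the elementary general lower bound (part (iii)). A simplex with vertices in a lattice is called unimodular if its edge vectors generate that lattice.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon,C\in(0,\infty)$ such that the following holds for all $d\geq 2$.
\begin{itemize}
\item[(i)] There is a triangulation $\cT$ of $\R^d$ with vertex set $\Z^d$ which refines the tiling by unit cubes and satisfies
$$
\sigma(\cT)\leq C\,d^{2-\varepsilon}\qquad\text{and}\qquad\sigma^*(\cT)\leq C\,d^{5/2-\varepsilon}.
$$
\item[(ii)] If all $d$-simplices of a triangulation $\cT$ of $\R^d$ are unimodular with respect to one lattice, then $\sigma^*(\cT)\geq d^{5/2}/13$.
\item[(iii)] Every triangulation $\cT$ of $\R^d$ satisfies $\sigma^*(\cT)\geq d(d+1)/2$.
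\end{itemize}
\end{theorem}

In particular, the average directional density of the triangulations in (i) is $O(d^{3/2-\varepsilon})$, against the order $d^{3/2}$ for Freudenthal's triangulation on the same vertex set. Since both refine the cubical tiling, the comparison is the same if the mesh is measured in the maximum norm.

We emphasize what is not proved. The value of $\varepsilon$ delivered by our argument is extremely small, and we do not determine the optimal exponent, which by the theorem lies in $[2,5/2)$. Moreover, the surface density is an average. By \eqref{eq:sigma} below and Markov's inequality, the simplices in (i) have a ratio of inradius to diameter of at least $d^{-3/2+\varepsilon/2}$ outside a volume fraction $O(d^{-\varepsilon/2})$, whereas Coxeter triangulations have the order $d^{-3/2}$. We make no claim about the worst simplex, which is the subject of the conjecture in \cite{CKW}.

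The saving in Theorem \ref{thm:main} (i) has a three-dimensional origin. If the $3$-cube is cut into five tetrahedra, the central one meets the middle horizontal plane in a square spanned by two orthogonal face diagonals, and these are longer than the edges of the cube. Orden and Santos \cite{OS}, extending an idea of Haiman \cite{Haiman}, used such mixed subdivisions in a product construction to reduce the \emph{number} of simplices in triangulations of cubes. Our basic operation is a layered version of their construction. The task is to make the gain recur at each of about $\log d$ scales while the triangulation stays face-to-face. To this end we pair edges by means of random colourings, and we keep the edges so sparse that pairs, which gain, are much more frequent than triples, which may lose. The resulting contraction is measured by second moments of the volume-weighted simplex.

The paper is organized as follows. Section \ref{sec:layered} introduces layered triangulations, describes their volume-weighted simplices and sets up a substitution procedure. The moment estimates are derived in Section \ref{sec:moments}. In Section \ref{sec:proof} we remove the layers and prove Theorem \ref{thm:main}.

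\section{Weighted simplices in layered triangulations}\label{sec:layered}

\subsection{Paths and switching times}

We write $|\cdot|$ for the Euclidean norm. Let $Z$ be a $d$-simplex with barycentric coordinates $\lambda_0,\ldots,\lambda_d$. Its $i$th facet has $(d-1)$-volume $d\,V_d(Z)\,|\nabla\lambda_i|$, where $V_d$ denotes volume, and $\sum_i|\nabla\lambda_i|$ is the reciprocal of its inradius. Now let $Z$ be the \emph{volume-weighted simplex} of a triangulation $\cT$ of $\R^d$, that is, the simplex containing a uniform random point of a period cell. Since each facet belongs to two simplices,
\begin{equation}\label{eq:sigma}
\sigma(\cT)=\frac d2\,\Ex\sum_{i=0}^d|\nabla\lambda_i|\leq d\,\Ex\sum_{i=1}^d|\nabla t_i|,\qquad t_i:=\lambda_0+\ldots+\lambda_{i-1}.
\end{equation}
The partial sums $t_i$ behave better under products than the $\lambda_i$, and we shall work with them.

Let $\Delta_r:=\{\alpha\in[0,1]^r:\alpha_1+\ldots+\alpha_r=1\}$, with vertices numbered $1,\ldots,r$. The vertices of $P\times\Delta_r$, for a polytope $P$, are written as $(v,j)$, and those with second entry $j$ form the $j$th \emph{layer}. An \emph{$r$-layered triangulation} of $P$ is a triangulation of $P\times\Delta_r$ without additional vertices, together with a total order of the vertices in which layer $j$ precedes layer $j+1$ for every $j<r$. For $r=1$ this is just an ordered triangulation of $P$. Sections at fixed $\alpha$ are fine mixed subdivisions of $P$. This correspondence is known as the Cayley trick, see \cite{DRS}.

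By a \emph{path} we mean a non-decreasing right-continuous step function $\omega$ from $[0,1)$ to the vertex set. In a layered triangulation, each point $(x,\alpha)\in P\times\Delta_r$ equals $\int_0^1\omega(\tau)\,{\rm d}\tau$ for exactly one path whose range is the vertex set of a face. The time this path spends at a vertex is the corresponding barycentric coordinate. Conversely, any family of vertex sets which is closed under taking subsets and has this unique representation property defines a triangulation.

On each simplex the jump times of the path are affine functions of $(x,\alpha)$. The jumps between layers occur at the times $\alpha_1+\ldots+\alpha_j$. All other jump times are called \emph{switching times}.

\subsection{The volume-weighted simplex of a section}

Let $\cT$ be an $r$-layered triangulation of $[0,1]^n$. A full-dimensional simplex $Z$ of $\cT$ has $k_j+1\geq1$ vertices in layer $j$, where $k_1+\ldots+k_r=n$. We denote its switching times in that layer by $t_{j,1},\ldots,t_{j,k_j}$ and define the \emph{cost} of the layer as
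$$
a_j:=\sum_{i=1}^{k_j}|\nabla_x t_{j,i}|^2 .
$$
Fix $\alpha$ in the relative interior of $\Delta_r$ and let $X$ be uniformly distributed on $[0,1]^n$. A face meeting $[0,1]^n\times\{\alpha\}$ has vertices in all layers, so that its section has codimension $r-1$ in it. Hence $(X,\alpha)$ lies almost surely in the interior of a full-dimensional simplex $Z$.

\begin{lemma}\label{lem:law}
The vector $(k_1,\ldots,k_r)$ of $Z$ is multinomially distributed with parameters $n$ and $\alpha$. Given $Z$, the switching times in layer $j$ are distributed as the order statistics of $k_j$ independent uniform points in the time interval of that layer.
\end{lemma}

\begin{proof}
The section of a full-dimensional simplex at $\alpha$ is an injective affine image of $\prod_j\alpha_j\Delta_{k_j+1}$, under a map whose linear part does not depend on $\alpha$. This gives the second claim. It also shows that the section has volume $c\prod_j\alpha_j^{k_j}$ with $c$ independent of $\alpha$. These volumes add up to $1=(\alpha_1+\ldots+\alpha_r)^n$. Comparing the coefficients of the two homogeneous polynomials yields the first claim.
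\end{proof}

We allow $\cT$ to be random and independent of $X$, and put
$$
A(\cT,\alpha):=\frac1n\,\Ex\sum_{j=1}^r a_j,\qquad B(\cT,\alpha):=\frac1n\,\Ex\sum_{j=1}^r 2^{k_j}a_j,
$$
where the expectations refer to both $\cT$ and $X$.

\subsection{A substitution procedure}

The following operation is a layered form of the product construction of Orden and Santos \cite{OS}. Its input consists of
\begin{itemize}
\item $r$-layered triangulations $\cT_1,\ldots,\cT_K$ of cubes $P_1,\ldots,P_K$, called \emph{blocks};
\item for each $m$, a \emph{colouring} $\chi_m$, which maps the vertices of $\cT_m$ to the vertices of a simplex $S_m$;
\item a $q$-layered triangulation $\cG$ of $S_1\times\ldots\times S_K$.
\end{itemize}
We index $rq$ new layers by the pairs $(j,i)$, $j\leq r$, $i\leq q$, in lexicographic order. A new vertex has the form $(v_1,\ldots,v_K;j,i)$ with $v_m$ a vertex of $P_m$. Its $m$th \emph{component} is the vertex $(v_m,j)$ of $\cT_m$, and its \emph{label} is the vertex $(\chi_1(v_1,j),\ldots,\chi_K(v_K,j),i)$ of $\cG$. New vertices are ordered first by $j$, then by label, and then lexicographically by their components. We declare a set of new vertices to be a face if
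\begin{itemize}
\item[(a)] for each $m$, its $m$th components form a face of $\cT_m$;
\item[(b)] for each $j$, the labels of its elements with index $j$ form a face of $\cG$;
\item[(c)] for each $j$, $m$ and colour $c$, the $m$th component is non-decreasing along those of its elements which have index $j$ and whose $m$th component has colour $c$.
\end{itemize}

\begin{lemma}\label{lem:subst}
These faces form an $rq$-layered triangulation of $P_1\times\ldots\times P_K$.
\end{lemma}

\begin{proof}
Conditions (a)--(c) pass to subsets, so we have to check unique representation. Fix a point $(x_1,\ldots,x_K,\alpha')$ and put $\alpha_j:=\sum_i\alpha'_{j,i}$. Let $\lambda^m_{v,j}$ be the barycentric coordinates of $(x_m,\alpha)$ in $\cT_m$, and divide $[0,1)$ into consecutive intervals $I_j$ of lengths $\alpha_j$.

Suppose that a path represents the point and that its range satisfies (a)--(c). It has index $j$ on $I_j$. By (a), its $m$th component spends total time $\lambda^m_{v,j}$ at $(v,j)$. If $\alpha_j>0$, the mean of its label over $I_j$ is therefore
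\begin{equation}\label{eq:label}
\frac1{\alpha_j}\big(s_{j,1},\ldots,s_{j,K},(\alpha'_{j,i})_{i\leq q}\big),\qquad s_{j,m}:=\sum_v\lambda^m_{v,j}\,\chi_m(v,j).
\end{equation}
By (b), the label follows the path of this point in $\cG$, rescaled to $I_j$. This determines the set $I_{j,m,c}\subset I_j$ on which the $m$th colour is $c$. By (c), the $m$th component is non-decreasing on $I_{j,m,c}$, so that it is determined by its occupation times. This proves uniqueness.

For existence, define the label on $I_j$ by the path of \eqref{eq:label}. Since $S_m$ is a simplex, the length of $I_{j,m,c}$ is the sum of the $\lambda^m_{v,j}$ with $\chi_m(v,j)=c$. We can thus fill $I_{j,m,c}$ with the vertices of colour $c$ in increasing order and with the prescribed occupation times. The resulting step function is a path, satisfies (a)--(c), and has the required integral.
\end{proof}

The proof shows that each switching time in $I_j$ is of one of two types.
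\begin{itemize}
\item[(I)] The label changes. The time is the left endpoint of $I_j$ plus a sum of lengths of label intervals.
\item[(II)] The label stays the same, and some component $m$ passes to the next vertex of the same colour. The time is the left endpoint of $I_j$, plus the lengths of the earlier label intervals in $I_j$ with a different $m$th colour, plus a sum of some of the $\lambda^m_{v,j}$.
\end{itemize}
The index sets in these sums are constant on the interior of each simplex. If block $m$ has only one colour in $I_j$, its component follows its original path there. We single out two cases in which all $S_m$ are points. For $K=1$ and $\cG=\Delta_q$ we speak of \emph{splitting} each layer into $q$ layers, and for $q=1$ of the \emph{product} of the blocks. In both cases the switching times of the output are those of the input.

\section{Moment estimates and their iteration}\label{sec:moments}

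\subsection{Description of one step}

We fix the constants
$$
L:=2^{11},\qquad R:=9000\,L^3,\qquad \delta:=\frac1{200R},\qquad K:=\frac{260\,L^2}{\delta},
$$
and note that $K$ is an even integer. We call $\alpha\in\Delta_r$ \emph{balanced} if $0.9\leq r\alpha_j\leq1.1$ for all $j$. Adding up the coordinates of a balanced vector in groups of equal size gives a balanced vector.

Give height $0$ to the vertices of $[0,1]^{K+1}$ with even coordinate sum and height $1$ to the others. On every three-dimensional face, the induced regular subdivision consists of the tetrahedron spanned by the four even vertices and of four corner tetrahedra. A small generic perturbation of the heights refines the subdivision of the cube to a triangulation $\cG$, which still induces these five tetrahedra on each $3$-face. We identify the last factor $[0,1]$ with $\Delta_2$ and order each layer lexicographically. In this way $\cG$ becomes a $2$-layered triangulation of $[0,1]^K$.

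Let $\cT$ be a random $r$-layered triangulation of $[0,1]^n$ with $r=Rn$. We construct $\cT'$ in two stages.
\begin{itemize}
\item[(1)] Split each layer of $\cT$ into $K/2$ layers, and call the result $\widetilde\cT$.
\item[(2)] Take $K$ independent copies of $\widetilde\cT$ as blocks. Colour all their vertices independently and uniformly with $0$ or $1$, and apply Lemma \ref{lem:subst} with $S_m=[0,1]$ and the triangulation $\cG$ above.
\end{itemize}
Then $\cT'$ is a random $Kr$-layered triangulation of $[0,1]^{Kn}$, so that the step can be repeated.

In the rest of this section $\alpha'\in\Delta_{Kr}$ is balanced, and $\widetilde\alpha\in\Delta_{Kr/2}$ and $\alpha\in\Delta_r$ are the induced weights of the layers of $\widetilde\cT$ and $\cT$. All gradients are taken with these weights fixed.

\subsection{The effect of splitting}

Writing $\widetilde k_j$ and $\widetilde a_j$ for the quantities belonging to $(\widetilde\cT,\widetilde\alpha)$, we define
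$$
D:=\frac1n\,\Ex\sum_j\one\{\widetilde k_j\geq2\}\,L^{\widetilde k_j}\,\widetilde a_j .
$$

\begin{lemma}\label{lem:split}
One has that $A(\widetilde\cT,\widetilde\alpha)=A(\cT,\alpha)$ and $D\leq 4L^2K^{-1}B(\cT,\alpha)$.
\end{lemma}

\begin{proof}
The identity holds because splitting preserves the switching times. For the inequality, condition on $\cT$ and its volume-weighted simplex, and consider a layer with $k\geq2$ switching times and cost $a$. Each of its parts has relative length $p\leq3/K$ and cost at most $a$. By Lemma \ref{lem:law}, the number $\kappa$ of switching times in a part is binomial with parameters $k$ and $p$. Since $Lp\leq1/2$,
$$
\Ex\big[\one\{\kappa\geq2\}L^\kappa\big]\leq\Ex\Big[\binom\kappa2L^\kappa\Big]
\leq p^2L^2\binom k2\Big(\frac32\Big)^{k-2}\leq\frac43\,p^2L^2\,2^k.
$$
The values $p^2$ add up to at most $3/K$ over the parts of the layer, and the claim follows.
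\end{proof}

\subsection{Bounds for a single layer}

We turn to stage (2) and fix a layer $j$ of $\widetilde\cT$, which we suppress in the notation. Let $k^m$ and $a^m$ be the number of switching times and the cost of block $m$ in this layer. Put
$$
k:=\sum_{m=1}^Kk^m,\qquad a:=\sum_{m=1}^Ka^m,\qquad h:=\#\{m:k^m\geq1\},
$$
and let $a'$ be the total cost of the two layers $(j,1)$ and $(j,2)$ of $\cT'$. We call a block \emph{bichromatic} if its simplex has vertices of both colours in layer $j$. If $h_0$ blocks are bichromatic, the labels lie in a face of $[0,1]^{K+1}$ of dimension $h_0+1$. There are then at most $h_0$ switching times of type (I) and at most $k-h_0$ of type (II). Thus the two new layers together have at most $k$ switching times.

We begin with a rough bound, which is always available.

\begin{lemma}\label{lem:rough}
One has that $2^ka'\leq L^k\,h!\,a$.
\end{lemma}

\begin{proof}
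We may assume that $1\leq h\leq k$. Let $U_m$ be the sum of the norms of the gradients of the $k^m$ switching times of block $m$. Then $U:=\sum_mU_m$ satisfies $U^2\leq ka$. Up to a constant, any sum of barycentric coordinates of block $m$ in layer $j$ is a signed sum of distinct switching times, and so its gradient has norm at most $U_m$. This applies in particular to $s_m=s_{j,m}$ from \eqref{eq:label}.

There are at most $h+2$ label intervals. Their lengths are obtained from $\widetilde\alpha_j$, $\alpha'_{j,2}$ and the $s_m$ of the bichromatic blocks by inverting a $0/1$-matrix of order at most $h+2$. By Cramer's rule and Hadamard's inequality, the entries of the inverse are bounded in modulus by $H:=(h+1)^{(h+1)/2}$. Hence every switching time of type (I) or (II) has a gradient of norm at most $(h+3)HU$, and
$$
2^ka'\leq2^kk^2(h+3)^2(h+1)^{h+1}a\leq 2^kk^2(k+3)^2e^{k+1}(k+1)\,h!\,a\leq 2^{11k}\,h!\,a .
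$$
Here we used that $(h+1)^{h+1}\leq e^{h+1}(h+1)!$.
\end{proof}

Next, let $E$ be the event that $k\leq2$ and $k^m\leq1$ for all $m$, and let $F\subset E$ be the event that in addition two blocks are bichromatic. The following lemma is the source of the gain.

\begin{lemma}\label{lem:gain}
On $E\setminus F$ one has that $a'\leq a$. Moreover, $\Ex[a'\one_F]\leq0.91\,\Ex[a\one_F]$.
\end{lemma}

\begin{proof}
A block with one colour keeps its switching time. For a bichromatic block with a single switching time $t$ we have $\nabla s_m=\pm\nabla t$. If there is exactly one such block, the labels form a triangle in a square, with two vertices in one new layer and one in the other. The switching time of type (I) is then a constant minus $s_m$. This proves the first claim.

Now let $m<m'$ be the two bichromatic blocks, and put $g:=\nabla s_m$ and $g':=\nabla s_{m'}$. These vectors are orthogonal, because the blocks use disjoint coordinates, and $a=|g|^2+|g'|^2$. Condition on the blocks, their volume-weighted simplices and the colourings. By Lemma \ref{lem:law}, the point $(s_m,s_{m'})/\widetilde\alpha_j$ is uniformly distributed on $[0,1]^2$. The labels are the vertices of that one of the five tetrahedra which contains this point at height $\beta:=\alpha'_{j,2}/\widetilde\alpha_j\in[0.45,0.55]$. Within each new layer the pairs of colours are ordered as $00<01<10<11$. One of the two layers contains the diagonal $\{00,11\}$, and the other one the diagonal $\{01,10\}$. There are three cases.
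\begin{itemize}
\item The central tetrahedron is hit with probability $2\beta(1-\beta)$. It consists of the two diagonals. Up to sign, its switching times have gradients $(g+g')/2$ and $(g-g')/2$, and thus $a'=a/2$.
\item Two corner tetrahedra consist of $\{00,01,11\}$ or $\{00,10,11\}$ in one layer and a single vertex in the other. The gradients are $-g$ and $-g'$, and thus $a'=a$.
\item The other two consist of $\{00,01,10\}$ or $\{01,10,11\}$ and a single vertex. Together they are hit with probability $\beta^2$ or $(1-\beta)^2$. The gradients are $-g$ and $-g-g'$, and thus $a'=a+|g|^2$.
\end{itemize}
The conditional expectation of $a'$ is therefore at most $(1-0.45\cdot0.55)\,a+0.55^2\,|g|^2$. Since the blocks are exchangeable, $\Ex[|g|^2\one_F]=\frac12\Ex[a\one_F]$. It remains to note that $0.7525+0.15125<0.91$.
\end{proof}

\subsection{Contraction}

We can now show that one step decreases the quantity
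$$
\Phi(\cT,\alpha):=A(\cT,\alpha)+\frac{\delta}{10}\,B(\cT,\alpha).
$$

\begin{proposition}\label{prop:contraction}
For every balanced $\alpha'$ one has that $\Phi(\cT',\alpha')\leq(1-\delta/2)\,\Phi(\cT,\alpha)$.
\end{proposition}

\begin{proof}
Write $A,B$ for the moments of $(\cT,\alpha)$ and $A',B'$ for those of $(\cT',\alpha')$. Fix a layer $j$ of $\widetilde\cT$ and a block $m$. By Lemma \ref{lem:law}, the variable $k^*:=k-k^m$ is independent of block $m$ and binomially distributed with mean
$$
\nu=(K-1)\,n\,\widetilde\alpha_j\in[1/R,\,3/R].
$$
In particular, $\Pr(k^*=l)\leq\nu^l/l!$ and $\Pr(k^*=1)\geq\nu(1-\nu)\geq1/(2R)$. As $L\nu\leq1/4$, we obtain
$$
\Ex\big[L^{k^*}(k^*+1)!\big]\leq\sum_{l\geq0}(l+1)(L\nu)^l\leq2,\qquad
\Ex\big[\one\{k^*\geq2\}L^{k^*}(k^*+1)!\big]\leq5(L\nu)^2 .
$$

We first treat the complement of $E$. If $E$ fails and $a^m>0$, then either $k^m\geq2$, or $k^m=1$ and $k^*\geq2$. Since $h\leq k^*+1$, it follows that
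$$
\Ex\big[\one_{E^c}L^kh!\,a^m\big]\leq2\,\Ex\big[\one\{k^m\geq2\}L^{k^m}a^m\big]+5L^3\nu^2\,\Ex a^m,
$$
where $5L^3\nu^2\leq45L^3/R^2=\delta$. Summing over $m$ and $j$ and using Lemmas \ref{lem:split} and \ref{lem:rough}, we get
\begin{equation}\label{eq:loss}
\frac1{Kn}\sum_j\Ex\big[\one_{E^c}2^ka'\big]\leq2D+\delta A.
\end{equation}

On the other hand, two given edges in different blocks are both bichromatic with probability $1/4$. Hence
$$
\Ex[a^m\one_F]=\frac14\,\Pr(k^*=1)\,\Ex\big[a^m\one\{k^m=1\}\big],
$$
which gives $\frac1{Kn}\sum_j\Ex[a\one_F]\geq(A-D)/(8R)$. By Lemma \ref{lem:gain} we have $\Ex[\one_Ea']\leq\Ex a-0.08\,\Ex[a\one_F]$, and therefore
\begin{equation}\label{eq:gain}
\frac1{Kn}\sum_j\Ex[\one_Ea']\leq\min\{A,\ A-2\delta(A-D)\}.
\end{equation}

Each of the two new layers has at most $k$ switching times, and $2^k\leq4$ on $E$. So \eqref{eq:loss} and \eqref{eq:gain} imply
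$$
A'\leq(1-\delta)A+3D\qquad\text{and}\qquad B'\leq5A+2D.
$$
Together with Lemma \ref{lem:split} and the choice of $K$ this yields
$$
A'+\frac\delta{10}B'\leq\Big(1-\frac\delta2\Big)A+\frac{13L^2}{K}B=\Big(1-\frac\delta2\Big)A+\frac\delta{20}B,
$$
and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:layered}
Define $\gamma\in(0,1)$ by $K^{-\gamma}=1-\delta/2$. If $n$ is a power of $K$, there is a random $Rn$-layered triangulation $\cT$ of $[0,1]^n$ such that $A(\cT,\alpha)\leq2n^{-\gamma}$ for all balanced $\alpha$.
\end{corollary}

\begin{proof}
Start with any $R$-layered triangulation of $[0,1]$. Each of its full-dimensional simplices has one switching time, whose derivative in $x$ is $\pm1$. Thus $A=1$, $B=2$ and $\Phi\leq2$. Now iterate the step and apply Proposition \ref{prop:contraction}.
\end{proof}

\section{Bounds for the surface density}\label{sec:proof}

\subsection{Slowly varying weights}

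Corollary \ref{cor:layered} controls only the derivatives in $x$, and only for balanced $\alpha$. We therefore generate $\alpha$ from an auxiliary cube, in such a way that it is nearly always balanced and has small gradient. For $r\geq R$ put
$$
u:=r^5,\qquad b:=(r-1)u,\qquad w:=r^{22}-1.
$$

\begin{lemma}\label{lem:clock}
There are an ordered triangulation $\cH$ of $[0,1]^{bw}$ without additional vertices, a colouring of its vertices with colours $1,\ldots,r$, and a set $\Omega\subset[0,1]^{bw}$ of volume at least $1-2be^{-r^8}$ with the following properties. Let $\alpha_j(y)$ be the sum of the barycentric coordinates of $y$ at the vertices of colour $j$.
\begin{itemize}
\item[(i)] Almost everywhere on $\Omega$, the vector $\alpha(y)$ is balanced, $|\nabla\alpha_j|\leq2r^{-2}$ for all $j$, and all barycentric coordinates of $\cH$ have gradients of norm at most $6b$.
\item[(ii)] On every full-dimensional simplex of $\cH$, the barycentric coordinates have gradients of norm $\exp(O(r^6\log r))$.
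\end{itemize}
\end{lemma}

\begin{proof}
Divide $\{1,\ldots,b\}$ into groups $G_1,\ldots,G_{r-1}$ of size $u$. For $i\in G_j$ let $z_i\in\{0,1\}^b$ be the indicator vector of $G_j\setminus\{i\}$. The origin and the $z_i$ span a $b$-simplex $\Sigma$. The barycentric coordinate of a point $s$ at $z_i$ is
\begin{equation}\label{eq:Sigma}
\ell_j(s)-s_i,\qquad\text{where}\quad\ell_j(s):=\frac1{u-1}\sum_{l\in G_j}s_l .
\end{equation}
These coordinates add up to $\ell_j(s)$ over $i\in G_j$, and the coordinate at the origin is $\ell_r:=1-\sum_{j<r}\ell_j$. Put $\theta:=(u-1)/(ur)$. At the point $(\theta,\ldots,\theta)$ all $\ell_j$ equal $1/r$ and all coordinates \eqref{eq:Sigma} equal $r^{-6}$. Consequently, if
\begin{equation}\label{eq:close}
\max_l|s_l-\theta|\leq r^{-7},
\end{equation}
then $s$ lies in the interior of $\Sigma$ and $(\ell_1(s),\ldots,\ell_r(s))$ is balanced.

Choose an ordered triangulation of $[0,1]^b$ which contains $\Sigma$, for instance the regular one with height $0$ at the vertices of $\Sigma$ and generic positive heights at the other vertices of the cube. We use it as the triangulation $\cG$ in Lemma \ref{lem:subst}, with a single layer. As blocks we take $b$ copies of Freudenthal's triangulation of $[0,1]^w$, ordered by coordinate sum. Put $i_0:=(w+1)\theta$, which is an integer, and give a vertex of a block colour $1$ if its coordinate sum is at least $w+1-i_0$, and colour $0$ otherwise. The output is $\cH$. A vertex of $\cH$ receives colour $j<r$ if its label is $z_i$ for some $i\in G_j$, and colour $r$ otherwise.

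The variable $s_l$ in \eqref{eq:label} is now the $i_0$th smallest coordinate of the $l$th block. For a uniform point it is beta distributed with mean $\theta$. Hoeffding's inequality, applied to the number of coordinates below $\theta\pm r^{-7}$, gives
$$
\Pr(|s_l-\theta|>r^{-7})\leq2\exp(-2wr^{-14})\leq2e^{-r^8}.
$$
Let $\Omega$ be the set on which \eqref{eq:close} holds. There $\alpha_j=\ell_j(s)$. Since the vectors $\nabla s_l$ are orthonormal, $|\nabla\alpha_j|\leq\sqrt b/(u-1)\leq2r^{-2}$.

Every switching time of $\cH$ is a sum of lengths of label intervals, plus possibly a sum of consecutive barycentric coordinates of one block. The latter has a gradient of norm at most $\sqrt2$. On $\Omega$ the former has a gradient of norm at most $2b+1$, by \eqref{eq:Sigma}. So the switching times have gradients of norm at most $3b$ on $\Omega$, and (i) follows by taking differences. In general, Cramer's rule bounds the partial derivatives of the lengths of the label intervals with respect to $s$ by $b!$. This gives (ii).
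\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By adjusting $C$ we may assume that $d$ is large. Let $n$ be the largest power of $K$ such that $r:=Rn$ satisfies $r^{63}\leq d$. Write
$$
d=Nn+n'+bw,\qquad 0\leq n'<n,
$$
which is possible since $bw\leq r^{28}$. Let $\cT$ be as in Corollary \ref{cor:layered}. The product of $N$ copies of $\cT$ is an ordered triangulation of $[0,1]^{Nn}\times\Delta_r$, which is a product of simplices. We use it as the triangulation $\cG$ in Lemma \ref{lem:subst}, with a single layer and with the following blocks:
\begin{itemize}
\item $Nn$ unit intervals, each vertex being its own colour;
\item the triangulation $\cH$ of Lemma \ref{lem:clock}, coloured by the vertices of $\Delta_r$;
\item $n'$ unit intervals with a constant colour.
\end{itemize}
The output is a random ordered triangulation of $[0,1]^d$ without additional vertices.

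Consider a uniform point $(x_1,\ldots,x_N,y,x')$ of the cube, where $x_m\in[0,1]^n$, $y\in[0,1]^{bw}$ and $x'\in[0,1]^{n'}$. Its $d$ switching times are among the following:
\begin{itemize}
\item[(1)] the switching times of $\cT$ at the points $(x_m,\alpha(y))$, $m\leq N$;
\item[(2)] the times $\alpha_1(y)+\ldots+\alpha_j(y)$, $j<r$;
\item[(3)] at most $bw$ times of type (II) coming from $\cH$;
\item[(4)] the $n'$ times $1-x'_i$.
\end{itemize}
The labels in which the block $\cH$ has colour $j$ occupy one interval of length $\alpha_j(y)$. Hence each time in (3) is a sum of barycentric coordinates of $\cH$.

Suppose first that $y\in\Omega$. On a full-dimensional simplex of $\cT$, a switching time has the form $t=\langle g,x\rangle+\sum_j\beta_j\alpha_j$ with $g=\nabla_xt$. It takes the value $0$ or $1$ at each vertex, and every layer contains a vertex. Therefore $|\beta_j|\leq1+\sqrt n\,|g|$. By Lemma \ref{lem:clock} (i), the gradient of a time in (1) with respect to all $d$ coordinates has norm at most
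$$
|g|+\frac2r\big(1+\sqrt n\,|g|\big)\leq3|g|+\frac2r .
$$
As $\alpha(y)$ is balanced, Corollary \ref{cor:layered} and the Cauchy--Schwarz inequality show that, given $y$, the expected sum of $|g|$ over the $n$ switching times of one copy is at most $\sqrt2\,n^{1-\gamma/2}$. Each time in (2) has a gradient of norm at most $2/r$. The times in (3) contribute in total at most $bw\,(bw+1)\,6b\leq12r^{62}\leq12d/r$, and those in (4) contribute $n'\leq d/r$.

For $y\notin\Omega$ a rough estimate suffices. By Cramer's rule, the switching times of $\cT$ are locally given by linear functions of $(x,\alpha)$ with coefficients $\exp(O(r\log r))$. With Lemma \ref{lem:clock} (ii), all $d$ gradients have norm at most $e^{r^7}$ for large $r$. The complement of $\Omega$ thus contributes at most $d\,e^{r^7}\cdot2be^{-r^8}\leq d/r$ to the expected sum of their norms.

Altogether,
$$
\Ex\sum_{i=1}^d|\nabla t_i|=O\big(d\,n^{-\gamma/2}\big)=O\big(d^{1-\varepsilon}\big),\qquad\varepsilon:=\frac{\gamma}{126},
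$$
because $n\geq d^{1/63}/(KR)$. Fix a realization of the triangulation for which the average over the cube obeys this bound, and extend it to $\R^d$ by reflections in the hyperplanes on which one coordinate is an integer. Adjacent cubes induce the same triangulation on their common face, so the extension is a $2\Z^d$-periodic triangulation. Its mesh is at most $\sqrt d$, and \eqref{eq:sigma} gives $\sigma=O(d^{2-\varepsilon})$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
We rescale so that the mesh is $1$. The number $|\nabla\lambda_i|$ is the reciprocal of a height of the simplex and hence at least $1$. So (iii) follows from \eqref{eq:sigma}.

Now let all $d$-simplices be unimodular with respect to a lattice $\Lambda$. Fix one of them, and let $g_1,\ldots,g_{d+1}$ be the gradients of its barycentric coordinates in order of increasing norm. They belong to the dual lattice of $\Lambda$, and any $d$ of them are linearly independent. For $j\leq d$, the linear map $x\mapsto(\langle g_1,x\rangle,\ldots,\langle g_j,x\rangle)$ sends $\R^d$ onto $\R^j$ and $\Lambda$ into $\Z^j$. The unit balls centred at the points of $\Lambda$ cover $\R^d$, and so the image of the unit ball has volume at least $1$. By Hadamard's inequality this volume is at most $\kappa_j|g_j|^j$, where $\kappa_j\leq(2\pi e/j)^{j/2}$ is the volume of the $j$-dimensional unit ball. Thus $|g_j|\geq\sqrt{j/(2\pi e)}$, and \eqref{eq:sigma} yields
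$$
\sigma(\cT)\geq\frac d2\sum_{j=1}^d\sqrt{\frac j{2\pi e}}\geq\frac{d^{5/2}}{3\sqrt{2\pi e}}\geq\frac{d^{5/2}}{13}.
$$
This proves (ii).
\end{proof}

\begin{remark}
The two parts (i) and (ii) fit together through Lemma \ref{lem:gain}. Of the five tetrahedra, only the central one lowers the cost, and it is the only one that is not unimodular.
\end{remark}

\end{document}
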